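\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bF}{\bar F}
\newcommand{\cvlaw}{\stackrel{\rm law}{\longrightarrow}}

\begin{document}

\title[Heavy-tailed polymers on the complete graph]{Heavy-tailed polymers on the complete graph:\\ universality and its limits}
\author{Claude}
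\date{Autonomous unpublished manuscript}

\begin{abstract}
Comets, Moreno and Ram\'\i rez solved the directed polymer on the complete graph of size $N$ for one-sided stable weights of index $\alpha\in(0,1)$. We show that their large $N$ asymptotics for the free energy and the variance hold for all weights with the same tail and a square-integrable logarithm. We obtain the scaling limits of the polymer height on all time scales, also at zero temperature, and the asymptotics of the free energy and the variance for every index $\alpha\geq1$.

Next, we show that universality fails in the full domain of attraction of the stable law. For tails $x^{-\alpha}(\log x)^\beta$, the constants are given by an eigenvalue problem if $\beta>-2$. If $\beta<-2$, a new phase appears, in which the variance has a positive limit.
\end{abstract}

\maketitle

\section{Introduction and results}

A directed polymer is a path whose law is tilted by random weights attached to space and time; see \cite{Co} for the mathematical theory. On the complete graph with $N$ sites, partition functions are entries of products of i.i.d.\ positive matrices. For fixed $N$, their logarithms obey a law of large numbers and a central limit theorem \cite{He}. The constants in these theorems, the free energy $v_N$ and the variance $\sigma_N^2$, depend on an invariant measure which is usually unknown.

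Two cases have been solved. Brunet and Derrida \cite{BD} treated Gumbel energies at zero temperature, a model studied further in \cite{CQR,Cor}. Comets, Moreno and Ram\'\i rez \cite{CMR} treated one-sided stable weights, in the spirit of the work \cite{CN} on symmetric stable matrices. In both cases a suitable mean height is a random walk.

For perturbations of these laws, \cite[Theorem 1.2]{CQR} and \cite[Theorem 1.8]{CMR} prove that the profile of the front at a fixed time converges to the solvable one. These appear to be the closest earlier results. They do not describe the fluctuations of the front, and \cite{CQR} leaves the scaling limit open for every law other than the Gumbel. Bounded energies behave differently \cite{CQR,CC}.

In this note we compute the asymptotics of $v_N$ and $\sigma_N^2$ without solvability. We replace the random walk by an exact martingale, using the corrector that Benoist and Quint \cite{BQ} employed for invertible matrices. We then linearize its increments with the Efron--Stein inequality.

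\subsection{The model}

Let $\{\omega_{i,j}(t)\}$ be i.i.d.\ copies of a positive, non-constant variable $\omega$. We always assume that $\E\log^2\omega<\infty$, which is slightly weaker than the condition in \cite[Theorem 1.2]{CMR}. Given $Z_N(0)\in\R_+^N\setminus\{0\}$, the partition functions are defined by
\begin{equation}\label{rec}
Z_N(t,j)=\sum_{i=1}^N Z_N(t-1,i)\,\omega_{i,j}(t).
\end{equation}
At \emph{zero temperature} the sum is replaced by a maximum, and $\log Z_N$ is the particle system of \cite{BD,CQR}. In both cases we set
\[
v_N=\lim_{t\to\infty}\frac{\log Z_N(t,j)}t,\qquad
\sigma_N^2=\lim_{t\to\infty}\frac{\var\log Z_N(t,j)}t,\qquad
\phi_N(t)=\frac1\alpha\log\sum_jZ_N(t,j)^\alpha .
\]
The limits exist, and $\sigma_N^2$ is the variance in the central limit theorem (Proposition \ref{mart}). We call the system \emph{stationary} if the direction of $Z_N(0)$ follows the invariant law of the recursion.

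\subsection{Case of power-law environments}

Our first result covers every tail index.

\begin{teo}\label{T1}
The following hold as $N\to\infty$.
\begin{enumerate}
\item If $\P(\omega>x)\sim cx^{-\alpha}$ with $c>0$ and $\alpha\in(0,1)$, then
\[
v_N=\frac1\alpha\log(cN\log N)+o(1),\qquad \sigma_N^2\sim\frac{\pi^2}{3\alpha^2\log N}.
\]
At zero temperature, this holds for all $\alpha>0$.
\item If $\P(\omega>x)\sim c/x$, then
\[
v_N=\log\Big(\big(1+\tfrac1{\sqrt2}\big)cN\log N\Big)+o(1),\qquad
\sigma_N^2\sim\big(1-\tfrac1{\sqrt2}\big)\frac{\pi^2}{3\log N}.
\]
\item If $\P(\omega>x)$ is regularly varying with index $-\alpha$, $\alpha\in(1,2)$, then, with $q_N=N^2\P(\omega>N^2\E\omega)$,
\[
\log(N\E\omega)-v_N\sim\frac{\pi q_N}{|\sin\pi\alpha|},\qquad
\sigma_N^2\sim q_N\int_0^\infty\frac{\alpha\log^2(1+r)}{r^{1+\alpha}}\,dr .
\]
\item If $\P(\omega>x)$ is regularly varying with index $-2$, or if $\E\omega^2<\infty$, then
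\[
\sigma_N^2\sim2\big(\log(N\E\omega)-v_N\big)\sim\frac{\var(\omega\wedge N^2)}{N^2(\E\omega)^2}.
\]
\end{enumerate}
\end{teo}

Parts 1 and 2 are proved in Section \ref{S3}, and parts 3 and 4 in Section \ref{S6}.

With $c=1/\Gamma(1-\alpha)$, the tail condition in part 1 is equivalent to the perturbative hypothesis $1-\E e^{-u\omega}\sim u^\alpha$ of \cite{CMR}. Thus part 1 extends \cite[Proposition 1.6]{CMR} from the stable law to that class. (The constant printed in that proposition has an extra factor $1/\alpha$; its proof gives the value above.) Similar thresholds at $\alpha=1$ and $2$ occur for the genealogies in \cite{Cor}.

We turn to the polymer height.

\begin{teo}\label{T2}
Under the assumptions of Theorem \ref{T1}(1), at positive or zero temperature, let $k=k_N\to\infty$ and $h_N(\tau)=\alpha\big(\phi_N(\lfloor k\tau\rfloor)-\phi_N(0)\big)$. The following limits hold in law in the Skorohod topology.
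\begin{enumerate}
\item If $k=o(\log N)$ and the system is stationary, there are constants $\gamma_N=\alpha v_N+o(1)$ such that
$k^{-1}\log N\,\big(h_N(\tau)-\gamma_N\lfloor k\tau\rfloor\big)$
converges to the totally asymmetric Cauchy process with exponent $\int_0^\infty(e^{iur}-1-iu(r\wedge1))\,r^{-2}dr$.
\item If $k\sim\log N$, then for any initial condition $h_N(\tau)-\alpha v_N\lfloor k\tau\rfloor$ converges to the L\'evy process with exponent
\[
\int_0^\infty\big(e^{iu\log(1+r)}-1-iu\log(1+r)\big)\frac{dr}{r^2}.
\]
\item If $k/\log N\to\infty$, then for any initial condition $(k^{-1}\log N)^{1/2}\big(h_N(\tau)-\alpha v_N\lfloor k\tau\rfloor\big)$ converges to a Brownian motion of variance $\pi^2/3$.
\end{enumerate}
\end{teo}

This is proved in Section \ref{S4}.

\smallskip\noindent{\bf Comment.}
At zero temperature, this answers the question of \cite{CQR} for energies with an exponential tail. The solvable cases \cite[Theorem 1.7]{CMR} and \cite[Theorem 1.1]{CQR} are stated for all $k_N\to\infty$. Parts 2 and 3 show that they require $k_N=o(\log N)$. The jump measure in part 2 is the one predicted for pulled fronts in \cite{BDMM} and found for branching Brownian motion with selection in \cite{Ma}.

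\subsection{Logarithmic perturbations}

One might expect Theorem \ref{T1}(1) to extend to the whole domain of attraction of the stable law, with $c$ replaced by the slowly varying factor. This is false. Put
\[
n=\log N,\qquad W=\omega^\alpha,\qquad \ell(w)=e^w\P(W>e^w),\qquad
\Lambda(w)=\int_{-\infty}^w\ell=\E[W\wedge e^w].
\]
For $\beta>-2$, the equation
\begin{equation}\label{eig}
\la f(s')=\int_0^1(1+s-s')^\beta f(s)\,ds
\end{equation}
has exactly one solution with $\la>0$ and $f$ a probability density on $[0,1]$ (Lemma \ref{PF}). Set
\begin{equation}\label{const}
\begin{gathered}
I=\iint(s+s')^\beta f(s)f(s')\,ds\,ds',\qquad \epsilon_N=\frac{f(0)\,b_N}{I\,n\ell(n)},\\
b_N=\ell(n)\int_0^1s^\beta f(s)\,ds\ \text{ if }\beta>-1,\qquad
b_N=\frac{f(0)\Lambda(n)}n\ \text{ if }-2<\beta\le-1 .
\end{gathered}
\end{equation}
Let $\Pi=(\Pi_j)$ be a Poisson process of intensity $r^{-2}dr$ on $(0,\infty)$, and $(W_j)$ independent copies of $W$. Define $M=\E\big[\|(\Pi_jW_j)_j\|_p\,\big|\,\Pi\big]$, where $p=1/\alpha$, or $p=\infty$ at zero temperature.

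\begin{teo}\label{T3}
Let $\alpha\in(0,1)$, or $\alpha>0$ at zero temperature. Assume that $\ell$ is regularly varying at infinity with index $\beta\in\R$.
\begin{enumerate}
\item If $\beta>-2$, then
\[
\alpha v_N=\log\big(\la Nn\ell(n)\big)+o(1),\qquad \alpha^2\sigma_N^2\sim\frac{\pi^2}3\,\epsilon_N .
\]
\item If $\beta\le-2$ and $\E[W\log_+W]<\infty$, which is automatic for $\beta<-2$, then
\[
\alpha v_N=n+\tfrac12\log\ell(2n)+\tfrac12\E\log M+o(1),\qquad
\alpha^2\sigma_N^2\to\tfrac13\var(\log M)\in(0,\infty).
\]
\item If $\beta=-2$ and $\E[W\log_+W]=\infty$, then
$\alpha v_N=n+\frac12\log\big(\ell(2n)\int_0^nw\ell(w)\,dw\big)+o(1)$.
\end{enumerate}
\end{teo}

Part 1 is proved in Section \ref{S3}, and parts 2 and 3 in Section \ref{S5}.

\smallskip\noindent{\bf Comment.}
For $\beta=0$ we have $\la=1$, $f=1$ and $\epsilon_N=1/n$, which gives Theorem \ref{T1}(1). For $\beta=1$ we find $\la=\frac12+\frac1{\sqrt6}$ and $\epsilon_N=(4-\sqrt6)/(2n)$. If $\ell(w)\sim w^\beta$, the order of $\sigma_N^2$ is $1/n$ for $\beta>-1$, $(\log n)/n$ for $\beta=-1$, $n^{-2-\beta}$ for $-2<\beta<-1$, and $1$ for $\beta<-2$. The last phase reflects the strategy of collecting one of the largest of all $N^2$ weights at every second step.

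We do not determine the variance in part 3. Nor do we treat arbitrary slowly varying factors for $\alpha<1$, or logarithmic factors for $\alpha=1$ at positive temperature.

\section{General environments with fixed $N$}

\subsection{Notation}

For $\alpha<1$ and at zero temperature, take $p$ and $W$ as above and $z(t)=(Z_N(t,j)^\alpha)_j$. In the other cases take $p=1$, $W=\omega$ and $z(t)=Z_N(t)$. We denote by $\tilde v_N,\tilde\sigma_N^2$ the free energy and variance of $z$. They equal $\alpha v_N,\alpha^2\sigma_N^2$ if $p>1$, and $v_N,\sigma_N^2$ if $p=1$.

We write $\w$ for a vector and $\W$ for a matrix of independent copies of $W$, and we set
\[
\langle x,y\rangle=\|(x_iy_i)_i\|_p,\qquad (x\W)_j=\langle x,W_{\cdot j}\rangle,\qquad(\W y)_i=\langle W_{i\cdot},y\rangle .
\]
Then $\langle x\W,y\rangle=\langle x,\W y\rangle$, and \eqref{rec} reads $z(t)=z(t-1)\W(t)$. Let $(\cF_t)$ be the natural filtration and $\cP_N$ the set of probability vectors in $\R^N$.

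The Markov chain $X(t)=z(t)/\|z(t)\|_1$ has a unique invariant law $m_N$, by \cite[Theorem 1.1, Lemma 2.2]{CMR} and \cite[Proposition 2.1]{CQR}. (References to these two papers follow their arXiv numbering.) This law is exchangeable. By transposition, it is also invariant under $y\mapsto\W y/\|\W y\|_1$.

Constants $c,C>0$ may change from line to line. An event is \emph{negligible} if its probability is at most $e^{-N^c}$ for large $N$. Let $x,y\in\cP_N$, $Y=x\W$ and $Y'=\W'y$, with $\W'$ independent of $\W$. For each fixed $k$, uniformly in $x$ and $y$,
\begin{equation}\label{crude}
\log\max_jY_j,\quad\log\|Y\|_1,\quad\log\|(Y_jY_j')_{j\ge2}\|_p\qquad\text{are $O(n)$ in $L^k$.}
\end{equation}
The upper bounds follow from $\E W^{1/2}<\infty$, which holds in all our theorems. For the lower bounds, keep only the largest coordinates of $x$ and $y$, which are at least $1/N$. Then use that the maximum of $k$ i.i.d.\ variables in $L^2$ has its negative part in $L^k$. By \eqref{crude}, negligible events contribute less than any power of $1/N$ to the logarithmic moments below.

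\subsection{The martingale representation}

\begin{prop}\label{mart}
Let $U,V$ have law $m_N$, and define $\Phi(z)=\E\log\langle z,V\rangle$. Then $\Phi(z(t))-t\tilde v_N$ is a martingale, and
\[
\tilde v_N=\E\log\|U\W\|_1,\qquad\tilde\sigma_N^2=\E\var\big(\Phi(U\W)\,\big|\,U\big).
\]
\end{prop}

\begin{proof}
The ratio of two coordinates of $z\W$ is at most $\max W_{ij}/\min W_{ij}$, so $\log\min_jV_j\in L^2$. Since $N^{-1}\|z\|_1\min_jV_j\le\langle z,V\rangle\le\|z\|_1$, the function $\Phi(z)-\log\|z\|_1$ is bounded for fixed $N$. By invariance of $m_N$,
\begin{equation}\label{harm}
\E\Phi(z\W)=\E\log\langle z,\W V\rangle=\Phi(z)+\E\log\|\W V\|_1 .
\end{equation}
For the stationary system we obtain a martingale with stationary, ergodic, square-integrable increments. It satisfies the law of large numbers and the central limit theorem with the stated constants. Replacing $\Phi(z(t))$ by $\log z_j(t)$, or changing the initial condition, produces an error which is bounded in $L^2$ and a.s.\ $o(t)$.
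\end{proof}

We will use the Efron--Stein inequality \cite[Theorem 3.1]{BLM} in the following form. If $F$ is a function of independent variables and $F_j$ does not depend on the $j$-th one, then $\var F\le\sum_j\E(F-F_j)^2$.

\section{Free energy and variance for heavy tails}\label{S3}

In this section, either $p>1$ and $\ell$ is regularly varying with index $\beta$, or $p=1$ and $\ell\to1$, in which case $\beta=0$. A limit $c$ is reduced to $1$ by dividing $W$ by $c$. We put
\[
\bF(y)=\P(W>y),\qquad\ell_N=\ell(n),\qquad a=Nn\ell_N,\qquad q=\min(p,2).
\]
The tail $\bF$ is regularly varying with index $-1$, and $\ell(w)\le C(1+w_+)^C$. We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT}.

\subsection{One step of the recursion}

For a finite family $x$ of non-negative weights, let
\[
Y=\langle x,\w\rangle,\quad
T_x(y)=\sum_i\bF(y/x_i)=\frac1y\sum_ix_i\,\ell\Big(\log\frac y{x_i}\Big),\quad
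\hat T_x(y)=\sum_i\E\big[(x_iW/y)^q\wedge1\big].
\]
For $\delta\in(0,1)$, we have
\begin{equation}\label{jump}
1-e^{-T_x(y)}\le\P(Y>y)\le\min\big\{\hat T_x(y),\;T_x((1-\delta)y)+\delta^{-1}\hat T_x(y)^2\big\}.
\end{equation}
The lower bound comes from the largest term. For the upper bound, put $\xi_i=(x_iW_i/y)^q\wedge1$. If $Y>y$, then $\sum\xi_i\ge1$. If moreover all $x_iW_i\le(1-\delta)y$, then $\sum_{i\ne k}\xi_i\xi_k\ge\delta$. Markov's inequality gives \eqref{jump}.

When $p>1$, Karamata's theorem gives $\hat T_x\le CT_x$. In all cases, for $x\in\cP_N$ and $y\geq1$,
\begin{equation}\label{rough}
\hat T_x(y)\le y^{-1}\sum_ix_i\Lambda(\log(y/x_i))\le y^{-1}(n+\log y)^C .
\end{equation}

Let $\cS=\|\Pi\|_p$ if $p>1$, and $\cS=1$ if $p=1$. If $\cS'$ is an independent copy, superposition of Poisson processes shows that $\|(r\cS,\cS')\|_p$ has the law of $(1+r)\cS$. Also, $\log\cS$ is integrable.

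\begin{lem}\label{pois}
Let $p>1$. Consider an array of independent variables $\xi_k=c_kW_k$, where $W_k$ is a copy of $W$ independent of $c_k\geq0$. If $\sum_k\P(\xi_k>r)\to1/r$ and $\max_k\P(\xi_k>r)\to0$ for all $r>0$, then $\|\xi\|_p\cvlaw\cS$.
\end{lem}

\begin{proof}
The points above $\delta$ converge to those of $\Pi$. For the others, $\sum_k\E[\xi_k^q;\xi_k\le\delta]\le C\delta^q\sum_k\P(\xi_k>\delta)\to C\delta^{q-1}$.
\end{proof}

For $x\in\cP_N$, the \emph{depth} of the coordinate $x_i$ is $s_i=\min(1,n^{-1}\log(1/x_i))$. We set $\mu_x=\sum_ix_i\delta_{s_i}$. For fixed $\eps>0$ and large $N$,
\begin{equation}\label{deep}
\sum_{x_i<N^{-1-\eps}}x_i\big(n+\log(1/x_i)\big)^C\le N^{-\eps/2},
\end{equation}
so the cutoff at depth $1$ is harmless.

\begin{lem}\label{unif}
Let $(Y_j)=x\W$, $S=\sum_jY_j$ and $S^-=\sum_{j\ge2}Y_j\one_{Y_j\le N^{1/2}}$. The following hold uniformly in $x\in\cP_N$.
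\begin{enumerate}
\item[(a)] $\P(Y_1>N^r)\sim N^{-r}\ell_N\int(r+s)^\beta\mu_x(ds)$, locally uniformly in $r\in(0,\infty)$.
\item[(b)] If $a'=N^{1+o(1)}$ and $r\ge N^{-7/8}$, then $N\P(Y_1>ra')\le C(N\ell_N/a')\max(r^{-1},r^{-3/4})$.
\item[(c)] For some $c>0$, the event $\{S^-<ca\}$ is negligible.
\item[(d)] $\E\#\{j:Y_j>rS\}\le C/(nr)$ for $N^{-1/2}\le r\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{deep} and uniform convergence, $T_x(N^r)$ has the asymptotics in (a). Now apply \eqref{jump} and \eqref{rough}. Part (b) follows from (a) if $ra'\le N^2$, and from \eqref{rough} otherwise. By (a), $\E S^-\ge2ca$. The summands are independent and at most $N^{1/2}$, so Chernoff's bound gives (c). Part (d) follows from (b) and (c).
\end{proof}

For $\beta<0$, we need to control coordinates of small depth in the stationary regime.

\begin{lem}\label{top}
Let $U,V$ be independent with law $m_N$. For $\eta\in(0,\frac12]$ and $y>0$,
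\begin{align}
\E\sum_{U_i>N^{-\eta}}\bF(y/U_i)&\le\frac C{ny}\int_{-1}^{\eta n}\ell(w+\log y)\,dw,\label{top1}\\
\E\sum_{U_i,V_k>N^{-\eta}}\bF\big(y/(U_iV_k)\big)&\le\frac C{n^2y}\iint_{[-1,\eta n]^2}\ell(w+w'+\log y)\,dw\,dw'.\label{top2}
\end{align}
Moreover, if $\beta>-2$ and $w_N=O(\log n)$, then
\begin{equation}\label{top3}
\lim_{\eta\to0}\limsup_{N\to\infty}\frac1{n^2\ell_N}\int_{-1}^{\eta n}\!\int_{-1}^n\ell(w+w'+w_N)\,dw'\,dw=0 .
\end{equation}
\end{lem}

\begin{proof}
If $U_i=e^{-w_i}$, then $\bF(y/U_i)\le\int_{w_i-1}^{w_i}\bF(ye^w)\,dw$. By invariance and Lemma \ref{unif}(d), the mean number of $i$ with $w_i\le\min(w+1,\eta n)$ is at most $Ce^w/n$. This gives \eqref{top1}, and applying it twice gives \eqref{top2}.

The integral in \eqref{top3} is at most $\int_0^{2n}\min(w,\eta n)\ell(w)\,dw+C\Lambda(2n)\log n$. The first term is equivalent to $n^2\ell_N\int_0^2\min(s,\eta)s^\beta ds$. The second equals $n^{(1+\beta)_++o(1)}$, which is $o(n^2\ell_N)$.
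\end{proof}

\subsection{Asymptotics of the free energy}

For the rest of Section \ref{S3}, assume that $\beta>-2$. Define a kernel on $[0,1]$ by
\[
K(s,ds')=(1+s-s')^\beta ds'+\one_{p=1}\,s\,\delta_1(ds'),\qquad\tau(s)=K(s,[0,1]).
\]

\begin{lem}\label{PF}
There is a unique probability $\mu_*$ with $\mu_*K=\la\mu_*$ for some $\la\in(0,\infty)$. For every probability $\mu$ with $\mu(\tau)<\infty$, the normalized iterates of $\mu$ under $K$ converge to $\mu_*$. If $p>1$, the density $f$ of $\mu_*$ solves \eqref{eig} and is continuous and positive on $[0,1)$. If $p=1$, the mean of $\mu_*$ is $h=1/\sqrt2$, and $\la=1+h$.
\end{lem}

\begin{proof}
If $p=1$ and $\mu$ has mean $h$, then $\mu K$ is Lebesgue measure plus $h\delta_1$. It has mass $1+h$ and normalized mean $(\frac12+h)/(1+h)$. This map of $h$ is a contraction with fixed point $1/\sqrt2$.

Let $p>1$. The density $K(s,s')$ is of order one when $s\ge\frac12$ or $s'\le\frac12$. Splitting the intermediate variable at $\frac12$ gives $K^2(s,s')\asymp\tau(s)+\tau(1-s')$. The function $\tau$ is bounded below, bounded on $[\frac12,1]$, and integrable because $\beta>-2$. A second splitting therefore gives
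\[
K^3(s,s')\asymp\tau(s)\tau(1-s'),\qquad\int_0^1\tau(s)\tau(1-s)\,ds<\infty.
\]
Hence $K^3$ maps the cone $\{\mu:0<\mu(\tau)<\infty\}$ into a subset of finite diameter for Hilbert's projective metric. By Birkhoff's theorem \cite{Bi}, it is a strict contraction, and its unique fixed ray attracts the cone. As $K$ preserves the cone and commutes with $K^3$, it fixes this ray. The properties of $f$ follow from \eqref{eig}.
\end{proof}

\begin{prop}\label{LLN}
Let $U$ have law $m_N$ and $S=\|U\W\|_1$. Then $\mu_U\to\mu_*$ weakly and $S/a\to\la$, both in probability. Moreover, $\tilde v_N=\log(\la a)+o(1)$.
\end{prop}

\begin{proof}
Put $Y=U\W$ and $U'=Y/S$. Fix $\eps\in(0,\frac18)$ and split the $Y_j$ into three ranges.

\emph{Large values.} By Lemma \ref{unif}(b), all $Y_j$ are at most $a$ with probability $1-O(1/n)$. Those in $(N^{1-\eps},a]$ have a sum of mean at most $C\eps a$.

\emph{Intermediate values.} Let $\eps\le r_1<r_2\le1-\eps$. By Lemma \ref{unif}(a), given $U$, the sum of the $Y_j$ in $(N^{r_1},N^{r_2}]$ has mean
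\[
a\Big(\int\!\!\int_{r_1}^{r_2}(r+s)^\beta dr\,\mu_U(ds)+o(1)\Big).
\]
Its conditional variance is $O(N^{1-\eps}a)=o(a^2)$.

\emph{Small values.} Suppose that $p>1$. For $y\ge\ell_N$ and $y\le N^2$, the coordinates $U_i\le N^{-1/2}$ contribute at most $C\ell_N/y$ to $T_U(y)$. With \eqref{jump} and \eqref{top1},
\[
\E[Y_1\wedge N^\eps]\le\ell_N+C\eps n\ell_N+\frac Cn\int_{\log\ell_N}^{\eps n}\int_{-1}^{n/2}\ell(w+w')\,dw'\,dw .
\]
By \eqref{top3}, this is an arbitrarily small multiple of $n\ell_N$ when $\eps$ is small.

Suppose that $p=1$, and let $y=N^\eps$. The bounds $\sum\xi_i-\sum_{i<k}\xi_i\xi_k\le1\wedge\sum\xi_i\le\sum\xi_i$, with $\xi_i$ as in the proof of \eqref{jump}, give
\[
\E[Y_1\wedge y\,|\,U]\sim y\hat T_U(y)=n\Big(\eps+\int s\,\mu_U(ds)+o(1)\Big).
\]
Since $y\P(Y_1>y\,|\,U)=O(1)$, Chebyshev's inequality shows that the $Y_j\le y$ sum to $a(\eps+\int s\,d\mu_U+o_\P(1))$.

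These estimates also give
\begin{equation}\label{half}
\E[Y_1\wedge a]\le Cn\ell_N,\qquad\E(S/a)^{1/2}\le C .
\end{equation}
For the second bound, note that $N\E[(Y_1/a)^{1/2};Y_1>a]\le C/n$. With Lemma \ref{unif}(c) and \eqref{crude}, it follows that $\log(S/a)$ is uniformly integrable. In particular, a coordinate $Y_j=N^r$ has depth $\min(1,1-r+o_\P(1))$ in $U'$.

Thus, for continuous $g\ge0$,
\[
\frac Sa\,\mu_{U'}(g)-\int\Big[\int_\eps^{1-\eps}(r+s)^\beta g(1-r)\,dr+\one_{p=1}\,s\,g(1)\Big]\mu_U(ds)
\]
tends to zero in probability as $N\to\infty$ and then $\eps\to0$.

The stationary sequence $(\mu_{X(t)},\|X(t)\W(t+1)\|_1/a)_{t\ge0}$ is tight. Let $(\mu_t,\la_t)_{t\ge0}$ be a limit point. The bracket above is continuous in $s$ and increases as $\eps\downarrow0$, so $\la_t\mu_{t+1}=\mu_tK$ a.s., with $0<\la_t<\infty$. By Lemma \ref{PF}, $\mu_t\to\mu_*$. Stationarity then forces $\mu_0=\mu_*$ and $\la_0=\la$. Uniform integrability and Proposition \ref{mart} give the last claim.
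\end{proof}

\subsection{Asymptotics of the variance}

Let $U,V,\W,\W'$ be independent, where $U,V$ have law $m_N$. Put
\[
Y=U\W,\qquad Y'=\W'V,\qquad R=\|(Y_jY'_j)_{j\ge2}\|_p,
\]
and let $\P',\E'$ denote conditioning on $(U,\W)$. By \eqref{harm},
\begin{equation}\label{Delta}
\Delta:=\Phi(Y)-\Phi(0,Y_2,\dots,Y_N)=\E'g(Y_1Y_1'/R),\qquad g(r)=\log\|(1,r)\|_p .
\end{equation}
If $p>1$, use the constants \eqref{const} and put $r_N=\la a\ell_NI$. If $p=1$, put $b_N=hn$, $r_N=2\la ahn$ and $\epsilon_N=1/(2\la n)=(1-\frac1{\sqrt2})/n$. In both cases, let $a_*=r_N/b_N=N^{1+o(1)}$.

For $p>1$, we have $\int(1+s)^\beta d\mu_*=\la f(0)$. Lemma \ref{unif} and Proposition \ref{LLN} therefore give, in both cases,
\begin{equation}\label{rate}
\frac N{\epsilon_N}\P(Y_1>ra_*\,|\,U)\
\begin{cases}\to1/r&\text{in probability, for each }r>0,\\
\le C\max(r^{-1},r^{-3/4})&\text{for all }r\ge N^{-7/8}.\end{cases}
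\end{equation}

\begin{lem}\label{joint}
The $\P'$-law of $(Y_1'/b_N,R/r_N)$ converges in probability to the law of $(\cS,\cS')$.
\end{lem}

\begin{proof}
The vector $U'=Y/S$ has law $m_N$ and is independent of $V$. We have
\[
R=S\,\|(U'_jV_kW'_{jk})_{j\ge2,\,k\geq1}\|_p,\qquad S/a\to\la,\qquad U_1'\to0\quad\text{in probability}.
\]

Let $p=1$. For weights $x_i$ of total mass at most $1$, truncating each term at $n$ shows that $\sum x_iW_i=\sum x_i\Lambda(\log(n/x_i))+o_\P(n)$. By \eqref{deep} and Proposition \ref{LLN}, the last sum is $hn+o_\P(n)$ for the weights $V_k$, and $2hn+o_\P(n)$ for the weights $U_j'V_k$. This is the claim.

Let $p>1$. Given $(U,\W,V)$, the variables $Y_1'$ and $R$ are independent. It therefore suffices to prove that the conditional law of $R/r_N$ converges in probability, and that the unconditional law of $Y_1'/b_N$ converges.

\emph{The variable $R$.} Consider $\sum_{j\ge2,k}\bF\big(r\ell_NI/(U_j'V_k)\big)$. By \eqref{top2} and \eqref{top3}, the pairs with $U_j',V_k>N^{-\eta}$ have an arbitrarily small mean contribution when $\eta$ is small. The other terms are uniformly small. By Proposition \ref{LLN}, their sum converges in probability to
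\[
\frac1{rI}\iint_{\max(s,s')\ge\eta}(s+s')^\beta f(s)f(s')\,ds\,ds'.
\]
Here $I<\infty$, because $f$ is bounded near $0$ and $\beta>-2$. Let $\eta\to0$ and apply Lemma \ref{pois}.

\emph{The variable $Y_1'$, for $\beta>-1$.} By \eqref{top1}, the coordinates $V_k>N^{-\eta}$ contribute at most $C\eta^{1+\beta}/r+o(1)$ to $\E T_V(rb_N)$. The other terms are uniformly small, and sum to $\frac{\ell_N}{rb_N}\int_\eta^1s^\beta f+o_\P(1)$. Lemma \ref{pois} applies again.

\emph{The variable $Y_1'$, for $\beta\le-1$.} Now $\Lambda$ is slowly varying and $\ell_N=o(b_N)$. Write $V=Y''/S''$, where $Y''=\W''V''$, $S''=\|Y''\|_1$ and $V''$ has law $m_N$. Given $V''$, the products $Y''_kW'_{1k}$ are i.i.d., and $S''/a\to\la$. By Lemma \ref{pois}, it suffices to show that
\[
N\P(Y_1''W>y\,|\,V'')\to1/r\quad\text{in probability},\qquad y=r\la ab_N .
\]
The event $Y_1''\le N^{1/2}$ contributes in mean at most $CN\ell_Ny^{-1}\E[Y_1''\wedge N^{1/2}]$. By \eqref{half}, this is $O(\ell_N/b_N)=o(1)$.

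On $Y_1''>N^{1/2}$, condition on $W$ and use Lemma \ref{unif}. The range $W<N^{-\eta}$ contributes $o(1)$. The range $W>N^\eta$ contributes at most $CN\ell_Ny^{-1}\E[W\wedge N;W>N^\eta]=O(\ell_N/b_N)$. The remaining range contributes
\[
(1+O(\eta)+o_\P(1))\,N\ell_N\la f(0)\,y^{-1}\Lambda(n)=(1+O(\eta)+o_\P(1))/r .\qedhere
\]
\end{proof}

\begin{prop}\label{ES}
With $G_j=\log(1+Y_j/a_*)$, we have $\E\var\big(\Phi(Y)-\sum_jG_j\,\big|\,U\big)=o(\epsilon_N)$.
\end{prop}

\begin{proof}
By the Efron--Stein inequality and exchangeability, it suffices to prove that $N\E(\Delta-G_1)^2=o(\epsilon_N)$. We first bound the upper tail of $Y_1'$ and the lower tail of $R$.

For $b_N\le y\le N^2$, we have $\P(Y_1'>y)\le Cb_N/y$. If $p>1$, this follows from the bound $\E T_V(y)\le C(\Lambda(3n)/n+\ell_N)/y$, given by \eqref{top1}. If $p=1$, it follows from the first inequality in \eqref{rough}. Using \eqref{rough} for $y>N^2$, we get $\E(Y_1'/b_N)^{5/6}\le C$.

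Next, work on $\{S^-\ge ca\}$ and keep in $R$ only the indices $j$ with $Y_j\le N^{1/2}$. Let $p>1$ and $N^{-1/4}\le r\le1$. Discard also the indices with $Y_j<N^{-1}$ or $V_k<N^{-2}$. The remaining ratios $rr_N/(Y_jV_k)$ lie in $[N^{1/5},N^5]$, so the lower bound in \eqref{jump} yields
\[
\P'(R\le rr_N)\le\exp\{-c\,a\ell_N/(rr_N)\}\le e^{-c/r}.
\]
If $p=1$, the sum of the terms $(Y_jV_kW'_{jk})\wedge N^{3/4}$ has mean at least $S^-\Lambda(n/4)\ge cr_N$. By Chernoff's bound, $\{R<cr_N\}$ is negligible for small $c$.

In both cases, the event $\mathcal G=\{S^-\ge ca,\ R\ge N^{-1/4}r_N\}$ has a negligible complement, and $\E'[(r_N/R)^4;\mathcal G]\le C$. Put
\[
\Gamma=a_*Y_1'R^{-1}\one_{\mathcal G},\qquad H(r)=\E'g(r\Gamma).
\]
By \eqref{Delta} and \eqref{crude}, we may replace $\Delta$ by $H(Y_1/a_*)$. Given $U$, the random function $H$ is independent of $Y_1$.

H\"older's inequality gives $\E'\Gamma^{2/3}\le C$. Since $g(r)\le\frac32\log(1+r^{2/3})$, Jensen's inequality gives
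\begin{equation}\label{dom}
0\le H(r)\le\tfrac32\log(1+Cr^{2/3}).
\end{equation}
By Lemma \ref{joint} and the same moment bound, in probability,
\[
H(r)\to\E\log\|(r\cS,\cS')\|_p-\E\log\cS'=\log(1+r).
\]
By monotonicity, the convergence is locally uniform in $r$.

Now split $N\E\big(H(Y_1/a_*)-G_1\big)^2$ according to the value of $r=Y_1/a_*$, using \eqref{rate} and \eqref{dom}. The range $r<N^{-7/8}$ contributes $O(N^{-1/6})$. The ranges $[N^{-7/8},\delta]$ and $[1/\delta,\infty)$ contribute at most $C\delta^{1/3}\epsilon_N+O(N^{-1/6})$. The range $[\delta,1/\delta]$ contributes $o(\epsilon_N)$, by conditional independence and bounded convergence. Since $\epsilon_N=N^{o(1)}$, letting $\delta\to0$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}(1), \ref{T1}(2) and \ref{T3}(1)]
The free energy is given by Proposition \ref{LLN}. By \eqref{rate}, $\E[G_1|U]\le N^{-3/4}$ for large $N$, and
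\[
N\E G_1^2\sim\epsilon_N\int_0^\infty\frac{\log^2(1+r)}{r^2}\,dr=\frac{\pi^2}3\epsilon_N .
\]
Propositions \ref{mart} and \ref{ES} now give $\tilde\sigma_N^2\sim\pi^2\epsilon_N/3$.
\end{proof}

\section{Scaling of the polymer height}\label{S4}

We prove Theorem \ref{T2}. Here $p>1$ and $\ell\to1$, so we may take $a=a_*=Nn$ and $\epsilon_N=1/n$. Recall that $\alpha\phi_N(t)=\log\|z(t)\|_1$.

Let $x$ be a probability vector of any length, and $Y=\langle x,\w\rangle$. By \eqref{jump} and Lemma \ref{pois}, uniformly in $x$,
\begin{equation}\label{pure}
\P(Y>y)\le C/y,\qquad \lim_{y\to\infty}y\P(Y>y)=1,\qquad Y\cvlaw\cS\ \text{ as }\max_ix_i\to0 .
\end{equation}
Distinguishing whether $\max x_i\ge\sqrt r$ or not, we also get, for $r\le1$,
\begin{equation}\label{low}
\P(Y\le r)\le\P(W\le\sqrt r)+e^{-c/\sqrt r}.
\end{equation}

We use a standard limit theorem for arrays \cite[Chapter VIII, Section 2]{JS}. Let $\zeta_{t,j}\ge0$, $j\le N$, be $\cF_t$-measurable and i.i.d.\ given $\cF_{t-1}$. Let $\nu$ be an atomless L\'evy measure on $(0,\infty)$. Suppose that, uniformly in the conditioning,
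\[
kN\P(\zeta_{t,1}>y|\cF_{t-1})\to\nu(y,\infty),\qquad
\lim_{\delta\to0}\limsup_NkN\E[(\zeta_{t,1}\wedge\delta)^2|\cF_{t-1}]=0.
\]
Then $\sum_{t\le k\tau}\sum_j(\zeta_{t,j}-\E[\zeta_{t,j}\wedge1|\cF_{t-1}])$ converges in the Skorohod topology to the L\'evy process with exponent $\int(e^{iuy}-1-iu(y\wedge1))\nu(dy)$.

\subsection{Times of order $\log N$ and larger}

By Lemma \ref{unif}(d), $\max_iV_i\to0$ in probability. Apply \eqref{pure} and \eqref{low} to the weights $z_jV_i/\|z\|_1$ in \eqref{harm}. We obtain
\begin{equation}\label{close}
\sup_z\big|\Phi(z)-\log\|z\|_1+\tilde v_N-\E\log\cS\big|\to0 .
\end{equation}
It is thus enough to study the martingale of Proposition \ref{mart}.

Proposition \ref{ES} now holds uniformly when $U$ is replaced by a deterministic $x\in\cP_N$. Indeed, the law of $U$ was used only for \eqref{rate} and for the limit of $R$. By \eqref{pure}, \eqref{rate} holds uniformly in $x$, and so do the limits $R/\sum_{j\ge2}Y_j\to\cS$ and $\sum_{j\ge2}Y_j/a\to1$.

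Let $G_{t,j}=\log\big(1+(X(t-1)\W(t))_j/a\big)$. By Doob's inequality, the martingale differs from
\[
\sum_{t\le k\tau}\sum_j\big(G_{t,j}-\E[G_{t,j}|\cF_{t-1}]\big)
\]
by $o_\P(\sqrt{k/n})$, locally uniformly in $\tau$. By \eqref{pure}, $nN\P(G_{t,1}>y|\cF_{t-1})$ is bounded by $C/(e^y-1)$ and converges uniformly to $1/(e^y-1)$.

If $k\sim n$, the theorem for arrays gives part 2, the exponential tail allowing us to center by the full mean. If $k/n\to\infty$, the conditional variances sum to $(\pi^2/3+o(1))\tau k/n$ and Lindeberg's condition holds. The martingale invariance principle gives part 3.

\subsection{Shorter times}

Let $k=o(n)$ and let the system be stationary. The fluctuations are now smaller than the error in \eqref{close}, so we linearize the dynamics directly. Fix $\tau_0$; all times below are at most $k\tau_0$.

Equip the bounded Lipschitz functions on $\R$ with the norm $\|g\|=\sup|g|+n\operatorname{Lip}(g)$, and linear functionals with the dual norm. Operators act on functionals from the right. Write $Y=X(t)\W(t+1)$ and $S_t=\|Y\|_1$. Define
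\[
\nu_t(g)=\sum_iX_i(t)\,g\big(-\log X_i(t)\big),\qquad
\hat g(y)=y\,g(\log(a/y)),\qquad L(g)=\E\hat g(\cS\wedge kN),
\]
\[
\xi_t(g)=\frac1N\sum_j\big(\hat g(Y_j)-\E[\hat g(Y_j\wedge kN)|\cF_t]\big).
\]
Note that $|\hat g'|\le\|g\|$, $\|L\|\le Cn$ and $L(1)\sim n$. With $\eps_N(w)=(\ell(w)-1)\one_{w\ge\frac12\log n}$, let
\[
\cR g(w)=\frac1n\int_0^{\log kN}\eps_N(w+w')\,g(\log a-w')\,dw' .
\]
The substitution $w''=w+w'$ bounds the Lipschitz constant of $\cR g$, and shows that $\|\cR\|\le C\sup|\eps_N|\to0$.

\emph{Step 1: the linear equation.} We claim that
\begin{equation}\label{lin}
\frac{S_t}N\nu_{t+1}=L+n\,\nu_t\cR+\xi_t+e_t,\qquad\sum_t\|e_t\|=o_\P(k),\qquad\E\|e_t\|^{1/2}\le C .
\end{equation}
The left side, applied to $g$, equals $N^{-1}\sum_jY_jg(\log(S_t/Y_j))$. Replacing $S_t$ by $a$ inside $g$ costs at most $\frac{S_t}a|\log\frac{S_t}a|\,\|g\|$. With probability $1-O(k/n)$, no $Y_j$ exceeds $a$ at any of the times considered. Moreover $S_t/a\to1$, $\E(S_t/a)^{3/4}\le C$, and $S_t/a$ is bounded in $L^2$ on $\{\max Y_j\le a\}$. So this cost can be put in $e_t$.

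It remains to compute $\E[\hat g(Y_1\wedge kN)|\cF_t]=\int_0^{kN}\P(Y_1>y|\cF_t)\hat g'(y)\,dy$. Put $x=X(t)$. Taking $\delta=y^{-1/2}$ in \eqref{jump} gives, for $y\geq4$,
\[
-Cy^{-2}\le\P(Y_1>y|\cF_t)-T_x(y)\le T_x(y-\sqrt y)-T_x(y)+Cy^{-3/2}.
\]
Since $T_x(y)\le C/y$, a change of variable shows that the right side has integral $O(y_0^{-1/2})$ over $[y_0,\infty)$. Together with \eqref{pure}, this shows that
\[
\P(Y_1>y|\cF_t)-\P(\cS>y)-(T_x(y)-1/y)\one_{y>1}
\]
is bounded in $L^1(dy)$, and tends to $0$ in $L^1(dy)$ as $\max x_i\to0$.

Now $T_x(y)-1/y=y^{-1}\sum_ix_i(\ell(\log(y/x_i))-1)$. Replacing $\ell-1$ by $\eps_N$ changes nothing if $\max x_i\le n^{-1/2}$. Otherwise it costs $O(\log n)\|g\|$, and this case has probability $O(n^{-1/2})$ by Lemma \ref{unif}(d). Finally, replacing $\hat g'(y)$ by $g(\log(a/y))$ costs $O(\sup|\eps_N|)\|g\|$. What remains is $n\nu_t(\cR g)$, which proves \eqref{lin}.

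\emph{Step 2: the noise.} Write $\xi_t=\xi_t^-+\xi_t^+$, where
\[
\xi_t^-(g)=\int_0^{kN}\frac1N\sum_j\big(\one_{Y_j>y}-\P(Y_j>y|\cF_t)\big)\hat g'(y)\,dy .
\]
The $\xi_t^-$ are martingale differences. By \eqref{pure} and Minkowski's inequality, $\E\|\xi_t^-\|^2\le Ck$. Also $\|\xi_t^+\|\le N^{-1}\sum_j(Y_j-kN)_+$, so $\E\|\xi_t^+\|^{1/2}\le Ck^{-1/2}$. Put $\Xi_s=\sum_{t<s}\xi_t$. With Doob's inequality, we obtain
\begin{equation}\label{noise}
\sum_t\|\xi_t\|^2=O_\P(k^2),\qquad\sup_s|\Xi_s(g_N)|=O_\P(k\|g_N\|)
\end{equation}
for any deterministic sequence $g_N$.

\emph{Step 3: contraction.} By the intermediate value theorem, there is $\la_N\to1$ such that $\nu_*=n^{-1}L(\la_N-\cR)^{-1}$ satisfies $\nu_*(1)=1$. Moreover $\|\nu_*\|\le C$. Put
\[
\delta_t=n(\nu_t-\nu_*),\qquad\eta_t=\delta_t\cR+\xi_t+e_t,\qquad Qg=g-\nu_*(g).
\]
Equation \eqref{lin} reads $(S_t/N)\nu_{t+1}=n\la_N\nu_*+\eta_t$. Hence
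\begin{equation}\label{lin2}
\frac{S_t}a=\la_N+\frac{\eta_t(1)}n,\qquad\frac{S_t}a\,\delta_{t+1}=\eta_tQ .
\end{equation}
Outside the negligible event $\{S_t<ca\}$, this gives $\|\delta_{t+1}\|\le\frac12\|\delta_t\|+C\|\xi_t\|+C\|e_t\|$. We always have $\|\delta_t\|\le Cn$, so stationarity yields $\E\|\delta_0\|^{1/2}\le Ck^{1/4}$. By \eqref{lin} and \eqref{noise}, both $\sum_t\|\delta_t\|^2$ and $\sum_t\|\eta_t\|^2$ are then $O_\P(k^2)$.

Sum the identity $\la_N\delta_{t+1}=\eta_tQ-\eta_t(1)\delta_{t+1}/n$ over $t<s$. Uniformly in $s$,
\[
\Big(\sum_{t<s}\delta_t\Big)(\la_N-\cR Q)=\Xi_sQ+O_\P(k).
\]
Evaluate this at $(\la_N-\cR Q)^{-1}\cR1$, whose norm is $o(1)$. By \eqref{noise}, $\sum_{t<s}\delta_t(\cR1)=o_\P(k)$ uniformly in $s$. Expanding the logarithm in \eqref{lin2}, we conclude that
\[
\frac nk\sum_{t<s}\log\frac{S_t}{\la_Na}=\frac{\Xi_s(1)}{\la_Nk}+o_\P(1).
\]
The theorem for arrays, applied to the variables $Y_j/(kN)$, gives part 1 with $\gamma_N=\log(\la_Na)$.\qed

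\section{The phase $\beta\le-2$}\label{S5}

We prove parts 2 and 3 of Theorem \ref{T3}, keeping the notation of Section \ref{S3}. Now $\E W<\infty$. In part 2, let $J_N=1$. In part 3, let $J_N=\int_0^nw\ell(w)\,dw$, which is slowly varying in $n$ and diverges, and redefine $M=1$. In both cases $n^2\ell_N=o(J_N)$. Put
\[
d_N=N\ell(2n),\qquad\kappa_N=(\ell(2n)J_N)^{1/2},\qquad\chi_N=\frac a{N\kappa_N}\to0,
\]
\[
\theta(x)=\int\Big(\frac{1+s}2\Big)^\beta\mu_x(ds)\in[1,2^{-\beta}].
\]
Let $\gamma=\frac14(1-1/q)$, $W^-=W\wedge N^\gamma$ and $\cM(z)=\E\langle z,\w^-\rangle$, where $\w^-$ is the truncated vector. The function $\cM$ is monotone and subadditive, and
\[
c\|z\|_p\le\cM(z)\le\min(C\|z\|_1,N^\gamma\|z\|_p).
\]

\subsection{Reduction to $2\times2$ matrices}

\begin{lem}\label{M}
Uniformly in $x\in\cP_N$, the variable $M^{(N)}=\cM(x\W)/(d_N\theta(x)J_N)$ converges in law to $M$, and $\E(M^{(N)})^{1/2}\le C$. Its logarithm is uniformly integrable, and bounded in $L^4$ in part 2.
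\end{lem}

\begin{proof}
Let $Y=x\W$. The coordinates $Y_j\le N^{1/2}$ contribute to $\E\cM(Y)$ at most
\[
N^\gamma\big(N^{1+(q-1)/2}\E Y_1\big)^{1/q}\le CN^{1-\gamma}=o(d_N).
\]
We may therefore consider $\cM(u)$, where $u_j=Y_j\one_{Y_j>N^{1/2}}/(d_N\theta(x))$. By \eqref{jump} and Potter's bounds, $N\P(u_1>r)\le C/r$ for all $r>0$. By Lemma \ref{unif}(a), $rN\P(u_1>r)=1+O(\eta)+o(1)$ for $r\in[N^{-\eta},N^\eta]$.

For $L>0$, put $\psi(r)=\E(rW^--L)_+$. Truncating each term at $L$ gives
\begin{equation}\label{split}
\cM(u)\le\E\big[\|(u_jW_j\wedge L)_j\|_q\,\big|\,u\big]+\sum_j\psi(u_j).
\end{equation}
The first term has mean at most $CL^{1-1/q}$.

In part 2, apply \eqref{split} to the coordinates $u_j\le\delta$. Their mean contribution is at most $CL^{1-1/q}+C\E[W\log_+(\delta W/L)]$. This tends to $0$ with $\delta$ if $L=\sqrt\delta$. The same bound holds for $\Pi$, so $M<\infty$. The points $u_j>\delta$ converge to those of $\Pi$, which proves the convergence.

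In part 3, take $L=\sqrt{J_N}$ and $\Psi=\sum_j\psi(u_j\wedge L)$. Substituting $r=Le^{-w}$,
\[
\E\Psi=\int_0^{\gamma n}rN\P(u_1>r)\Big(\ell(w)+\int_w^{\gamma n}\ell\Big)dw\sim J_N,
\]
because the range $w>\eta n$ contributes $O(n^2\ell_N)$. Also $\var\Psi\le CLJ_N$ and $\P(\max u_j>L)\le C/L$. Thus \eqref{split} gives $\cM(u)\le(1+o_\P(1))J_N$. Conversely, let $T(y)=\sum_j\P(u_jW^->y|u)$. Then
\[
\cM(u)\ge\int_L^\infty(1-e^{-T(y)})\,dy\ge(1-T(L))_+\Psi,\qquad\E T(L)\le C/L .
\]
Hence $M^{(N)}\to1$ in probability, and $\P(M^{(N)}<\frac14)\le C/L$.

In both parts, the coordinates $u_j\le\sqrt{J_N}$ contribute $O(J_N)$ to $\E\cM(u)$, and $\E(\sum u_j\one_{u_j>1})^{1/2}\le C$. This bounds the moment of order $\frac12$. Finally, $J_NM^{(N)}\ge c\max_jY_j/d_N$, and
\begin{equation}\label{max}
\P(\max_jY_j\le rd_N)\le e^{-c/r}\qquad(N^{-1/2}\le r\le1).
\end{equation}
With \eqref{crude}, this bounds $\log_-(J_NM^{(N)})$ in $L^4$. In part 3, it follows that $\E[\log_-M^{(N)};M^{(N)}<\frac14]\le C(1+\log J_N)L^{-1/2}\to0$.
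\end{proof}

Consider the stationary system. Put $Y=X(t)\W(t+1)$, $S_t=\|Y\|_1$, and
\[
A_t=\theta(X(t))\|z(t)\|_1,\qquad B_t=\cM(z(t))/\kappa_N .
\]
Define $M_t$ and $r_t$ by
\begin{equation}\label{two}
B_{t+1}=N\kappa_NM_tA_t,\qquad A_{t+1}=N\kappa_Ne^{r_t}B_t .
\end{equation}
Given $\cF_t$, the variable $M_t$ is the one in Lemma \ref{M}, with $x=X(t)$.

Let $\zeta_t=(N\cM(z(t)))^{-1}\sum_j\langle z(t),W^-_{\cdot j}(t+1)\rangle$. Given $\cF_t$, this is an average of $N$ i.i.d.\ variables of mean $1$, bounded by $CN^\gamma$. By Chernoff's bound and the argument for \eqref{crude}, $\log\zeta_t\to0$ in $L^4$. We claim that, for fixed small $\eta>0$,
\begin{equation}\label{refl}
\zeta_t\le e^{r_t}\le(1+C\eta)\zeta_t+\chi_N\zeta_t'A_t/B_t,\qquad\text{where }\ \E[(\zeta_t')^{1/2}|\cF_t]\le C_\eta .
\end{equation}
The lower bound follows from $\theta\ge1$. For the upper bound, first note that
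\[
\|z(t+1)\|_1\le N\zeta_t\cM(z(t))+\sum_{i,j}z_i(t)(W_{ij}(t+1)-N^\gamma)_+ .
\]
The last sum has conditional mean at most $CaA_t$. Next, if $S_t\ge ca$, each coordinate of $X(t+1)$ of depth less than $1-\eta$ has $Y_j>N^{\eta/2}$. So, whether or not $S_t\geq ca$,
\[
A_{t+1}\le(1+C\eta)\|z(t+1)\|_1+CA_t\Big(a+\sum_jY_j\one_{Y_j>N^{\eta/2}}\Big).
\]
Lemma \ref{unif}(a,b) now gives \eqref{refl}.

\subsection{The free energy}

By \eqref{two} and stationarity,
\[
2\tilde v_N=2\log(N\kappa_N)+\E\log M_0+\E r_0 .
\]
Here $\E\log M_0\to\E\log M$, and $\liminf\E r_0\ge0$ by \eqref{refl}. For the opposite bound, we have, componentwise,
\[
\binom{A_{t+1}}{B_{t+1}}\le N\kappa_N\begin{pmatrix}\chi_N\zeta_t'&(1+C\eta)\zeta_t\\M_t&0\end{pmatrix}\binom{A_t}{B_t}.
\]
Products of this type go back to \cite{DH}. Fix $k$. The product of $2k$ consecutive matrices converges in law to a diagonal matrix. Its two entries are $(1+C\eta)^k$ times independent products of $k$ copies of $M$. The positive part of the logarithm of its norm is uniformly integrable. Therefore
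\[
\limsup_N\big(\tilde v_N-\log(N\kappa_N)\big)\le\frac12\log(1+C\eta)+\frac1{2k}\E\max(\Sigma_k,\Sigma_k'),
\]
where $\Sigma_k,\Sigma_k'$ are independent sums of $k$ copies of $\log M$. As $k\to\infty$ and $\eta\to0$, the right side tends to $\frac12\E\log M$. This proves both formulas for $v_N$. It also shows that $\E r_0\to0$, and hence, by \eqref{refl}, that $r_0\to0$ in probability.

\subsection{The variance}

We are in part 2, so $J_N=1$. Write $O_j(1)$ for a variable bounded in $L^j$. Put $\rho_t=\log(B_t/A_t)$, which is a function of $X(t)$. By \eqref{two},
\begin{equation}\label{rho}
\rho_{t+1}=-\rho_t+\log M_t-r_t=\log(N\kappa_N/S_t)+O_4(1).
\end{equation}
The second expression and Lemma \ref{unif}(c) give $e^{\rho_t}\le\chi_N^{-1}e^{O_4(1)}$. The first expression and \eqref{refl} then give $e^{-\rho_t}\le\chi_N^{-1}e^{O_4(1)}$. Using \eqref{refl} once more, we get $r_t=O_4(1)$.

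\emph{Step 1: the corrector.} Let $U=Y/S$ and $V=Y'/S'$ be independent stationary states, each produced by one step of the recursion. Let $\rho,\rho'$ be the corresponding values of $\rho_t$. We claim that
\begin{equation}\label{pair}
\log\langle U,\W V\rangle=\log\max\Big(\kappa_N^2,\frac{d_N^2}{SS'}\Big)+O_2(1)=2\log\kappa_N+(\rho+\rho')_++O_2(1).
\end{equation}
The second equality follows from \eqref{rho}, so we prove the first.

Keeping the largest coordinates of $U$ and $V$ and using \eqref{max} gives the lower bound by $d_N^2/(SS')$. For the other lower bound, note that $\ell\ge c\ell_N$ on $[0,4n]$. Distinguishing whether $\max U_iV_j\ge\sqrt r\kappa_N^2$ or not, we see that $\langle U,\W V\rangle/\kappa_N^2$ satisfies \eqref{low}.

For the upper bound, consider first the pairs with $U_iV_j\le N^{-1/3}$. By \eqref{jump}, their contribution exceeds $r\kappa_N^2$ with probability at most $C/r$, for $r\ge1$. Outside a negligible event, the other pairs contribute at most $Cd_N^2(SS')^{-1}\|(u_iu_j'W_{ij})\|_p$, with $u,u'$ as in Lemma \ref{M}. For $L\ge1$,
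\[
\E\#\{(i,j):u_i,u_j'\le L,\ u_iu_j'>r\}\le Cr^{-1}\big(1+\log_+(L^2/r)\big).
\]
By \eqref{jump} and $\E[W\log_+W]<\infty$, the last norm thus exceeds $L^3$ with probability at most $C/L$. This proves \eqref{pair}.

Let $F(y)=\E(y+\rho')_+$. By \eqref{harm} and \eqref{pair}, up to a deterministic constant,
\begin{equation}\label{corr}
\Phi(z(t))=\log A_t+F(\rho_t)+O_2(1).
\end{equation}

\emph{Step 2: the increments.} Fix $k$. Apart from the constant $2k\log(N\kappa_N)$, the increments of $\log A$ and $\log B$ over $2k$ steps converge in law to $(\Sigma_k,\Sigma_k')$, conditionally on $\cF_0$. The variable $M$ is not constant, since $M\ge\E W\max_j\Pi_j$. So the concentration function of $\Sigma_k'-\Sigma_k$ tends to $0$ as $k\to\infty$. Since $\rho_{2k}$ has the law of $\rho_0$, it follows that
\[
\sup_y\P(|\rho_0-y|\le L)\to0\qquad\text{for every fixed }L .
\]
By \eqref{rho}, $\rho_0+\rho_1$ is tight. Hence the distribution functions of $\rho_0$ and $-\rho_0$ are uniformly close. Consequently, the slope $\upsilon_N=\P(\rho'>-\rho_0\,|\,\rho_0)$ converges in law to a uniform variable $\upsilon$ on $[0,1]$. Moreover, $F(\rho_0+y)-F(\rho_0)=\upsilon_Ny+o(1)$, locally uniformly in $y$.

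The increment of $\log A+F(\rho)$ over $2k$ steps, minus the same constant, therefore converges in law to $(1-\upsilon)\Sigma_k+\upsilon\Sigma_k'$, with $\upsilon$ independent of the two sums. It is bounded in $L^4$, so its variance tends to $\frac23k\var(\log M)$. On the other hand, $\var(\Phi(z(2k))-\Phi(z(0)))=2k\tilde\sigma_N^2$ by Proposition \ref{mart}. By \eqref{corr},
\[
\limsup_N\Big|\tilde\sigma_N-\sqrt{\var(\log M)/3}\,\Big|\le C/\sqrt k .
\]
Letting $k\to\infty$ completes the proof of Theorem \ref{T3}.\qed

\section{Environments of index larger than one}\label{S6}

We prove parts 3 and 4 of Theorem \ref{T1}. Here $p=1$, and we normalize $\E W=1$. In part 4, put $\alpha=2$. Define
\[
\psi(s)=\E\log^2(1+sW),\qquad\varphi(s)=\log\E e^{-s(W-1)}\geq0 .
\]
We use the standard Abelian estimates as $s\to0$ \cite[Section 8.1]{BGT}. If $\alpha<2$, then
\[
\varphi(s)\sim|\Gamma(1-\alpha)|\bF(1/s),\qquad
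\var\log(1+sW)\sim\psi(s)\sim\bF(1/s)\int_0^\infty\frac{\alpha\log^2(1+r)}{r^{1+\alpha}}\,dr .
\]
If $\alpha=2$, then $2\varphi(s)\sim\var\log(1+sW)\sim s^2\var(W\wedge s^{-1})\asymp\psi(s)$. It thus suffices to prove that
\begin{equation}\label{goal}
\log N-\tilde v_N\sim\Gamma(\alpha)N^2\varphi(N^{-2}),\qquad\tilde\sigma_N^2\sim N^2\var\log(1+W/N^2).
\end{equation}

Choose $\gamma\in(1,2]$ with $\E W^\gamma<\infty$ and $2\gamma-1>\alpha$. Fix $q\in(\alpha,2\gamma-1)$. Both $\psi$ and $\varphi$ are regularly varying at $0$ with index $\alpha$, and grow at most linearly. Hence, for small $s$ and all $r>0$,
\begin{equation}\label{potter}
\psi(rs)\le C(r+r^q)\psi(s),\qquad\varphi(rs)\le C(r+r^q)\varphi(s).
\end{equation}

\subsection{The invariant measure}

Let $U$ have law $m_N$, and put $Y=U\W$ and $S=\|Y\|_1$. Since $\E[Y_1|U]=1$ and $\E[Y_1^\gamma|U]\le C$, we have $\P(Y_1\ge\frac12|U)\ge c$. Thus $\{S<cN\}$ is negligible for small $c$. Outside this event, $NY_1/S\le C(Y_1\wedge N)$.

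As $Y_1/S$ has the law of $U_1$, we get $\E(NU_1)^\gamma\le C$. The von Bahr--Esseen inequality \cite{vBE} then gives
\[
\E|Y_1-1|^\gamma\le C\,\E\sum_iU_i^\gamma\le CN^{1-\gamma}.
\]
Consequently $\E(NU_1)^{2\gamma-1}\le C+CN^{\gamma-1}\E|Y_1-1|^\gamma\le C$. Since $Y_1\to1$ and $S/N\to1$ in $L^1$, we conclude that $NU_1\to1$ in $L^q$.

\subsection{Free energy and variance}

Let $H(s)=N\sum_i\varphi(sU_i/N)$, so that $\E[e^{-sS/N}|U]=e^{-s+H(s)}$. Frullani's formula for the logarithm gives
\[
\log N-\tilde v_N=-\E\log\frac SN=\E\int_0^\infty e^{-s}\big(e^{H(s)}-1\big)\frac{ds}s .
\]
The range $s>N$ contributes at most $\E[e^{-S}\log(1+1/S)]$, which is smaller than any power of $1/N$. For $s\le N$, we have $e^{-s+H(s)}\le e^{-cs}$, so $e^{-s}(e^{H(s)}-1)\le H(s)e^{-cs}$.

By \eqref{potter}, the ratio $H(s)/(N^2\varphi(N^{-2}))$ has mean at most $C(s+s^q)$ and converges in $L^1$ to $s^\alpha$. In particular $H(s)\to0$. Dominated convergence gives the first claim of \eqref{goal}.

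For the variance, apply the Efron--Stein inequality, given $U$, to
\[
\Phi(U\W)-\sum_{i,j}\log(1+W_{ij}/N^2)
\]
as a function of the $N^2$ entries. Take $Y'$ and $\E'$ as in \eqref{Delta}. Setting $W_{11}$ to zero decreases $\Phi(U\W)$ by
\[
\Delta=\E'\log(1+U_1W_{11}Y_1'/R),\qquad R=\sum_{(i,j)\ne(1,1)}U_iW_{ij}Y_j' .
\]
We have $R/N\to1$ in probability. Since $R\ge\sum_{j\ge2}Y_jY'_j$, the event $\{R<cN\}$ is negligible for small $c$. We may therefore replace $\Delta$ by $\E'\log(1+\Gamma_NW_{11}/N^2)$, where $\Gamma_N=N^2U_1Y_1'R^{-1}\one_{R\ge cN}$.

Now $\Gamma_N\le CNU_1Y_1'$, and $\Gamma_N\to1$ in probability. Hence $\Theta=\E'|\Gamma_N-1|$ is at most $C(1+NU_1)$ and tends to $0$ in $L^q$. It is independent of $W_{11}$. Use the inequality
\[
|\log(1+ry)-\log(1+r)|\le\log(1+r|y-1|),\qquad r,y\geq0,
\]
followed by Jensen's inequality and \eqref{potter}. The Efron--Stein bound is then at most
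\[
2N^2\,\E\psi(\Theta/N^2)+o\big(N^2\psi(N^{-2})\big)=o\big(N^2\psi(N^{-2})\big).
\]
With Proposition \ref{mart}, this proves the second claim of \eqref{goal}, and completes the proof of Theorem \ref{T1}.\qed

\end{document}
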